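\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\II}[1]{\bm{1}_{\left\{#1\right\}}}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}


\begin{document}

\begin{abstract}
  The multi-armed bandit problem with multiple plays is the problem of
  choosing, in every period, which $K$ out of $N$ Markov reward
  processes to advance while the others stay frozen.  Gittins' index
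  theorem solves it for $K=1$ and geometric discounting.  For $K\ge 2$
  the index rule is not optimal in general, and exact solutions have
  been available only for rather special models.  Here the problem is
  solved exactly when the arms share a transition kernel on the real
  line that is totally positive of order two and the reward increases
  with the state.  Playing the $K$ highest arms is shown to be optimal
  for all $N$ and $K$, all initial states, all horizons, and all
  nonincreasing discount sequences.  For finite chains and geometric
  discounting it is enough that the Gittins index, rather than the
  reward, increase with the state.  The multiple-play versions of the
  two-type bandit of Banks and Sundaram and of the bandit of Feldman
  and Rodman are solved as special cases for normal and exponential
  observations.  An example with four arms and two plays shows that
  total positivity cannot be weakened to stochastic monotonicity.
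\end{abstract}

\title[Bandits with multiple plays]{Bandits with multiple plays and
  totally positive arms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The multi-armed bandit problem with multiple plays is the problem of
sharing $K$ identical resources among $N>K$ projects, called arms.  In
every period exactly $K$ arms are played.  An arm that is played pays a
reward determined by its state and then moves to a new state according
to a Markov kernel.  An arm that is not played pays nothing and keeps
its state.  The objective is to maximize the expected sum of the
discounted rewards.

Such problems arise whenever several experiments or tasks are carried
out in parallel.  For example, a firm with $K$ positions and $N$
candidates learns about the ability of a worker only while that worker
is employed; the state of an arm is then a posterior probability.  As
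another example, a workshop with $K$ machines must decide which of $N$
jobs to process; the state of an arm then describes the work that is
left.

For $K=1$ and geometric discounting, Gittins and Jones \cite{GJ74,G79}
showed that it is optimal to play an arm whose index is largest.  The
natural extension is to play the $K$ arms with the largest indices, but
this rule can fail.  Suppose that $K=2$, that two arms pay slightly
more than one unit on their first play, that a third pays one unit on
each of its first two plays, and that all other rewards are zero.  The
index rule uses up the first two arms together and afterwards has only
one useful arm for two plays.  It is better to start the third arm at
once.  The difficulty is that the planner must keep enough good arms in
stock, a concern that is absent when $K=1$.  A second difficulty is
that index theorems generally depend on geometric discounting, even for
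$K=1$; see Berry and Fristedt \cite[Chapter 6]{BF85}.

It has therefore been a long-standing question for which arms the index
rule remains exactly optimal under multiple plays; see Mahajan and
Teneketzis \cite{MT08} for a survey.  Pandelis and Teneketzis
\cite{PT99} prove its optimality when the indices of different arms are
sufficiently separated, relative to the discount factor.  Bergemann and
V\"alim\"aki \cite{BV01} prove it when there are infinitely many ex ante
identical arms, so that the stock never runs out.  In parallel-machine
scheduling, priority rules are known to be optimal for exponential
processing times and under monotonicity conditions on hazard rates or
likelihood ratios; see Weber \cite{W82}, Chang, Chao, Pinedo, and Weber
\cite{CCPW92}, and Chang and Righter \cite{CR94}.  In those models the
state of a job evolves deterministically until the job is finished.
For general arms one has performance bounds and asymptotic results, such
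as those of Whittle \cite{Wh88}, Weber and Weiss \cite{WW90}, and
Glazebrook and Wilkinson \cite{GW00}.  There is also a literature on
myopic and monotone rules for restless arms, which move whether or not
they are played; see Ahmad and Liu \cite{AL09}, the review of
Ni\~no-Mora \cite{NM}, and the recent preprint \cite{PO26}.  To our
knowledge, no exact solution with $2\le K<N<\infty$ has been given even
when the arms are Gaussian random walks, or when each arm yields normal
observations with one of two possible means.

In this paper we solve the problem for arms whose common kernel is
totally positive of order two, that is, increasing in the likelihood
ratio order.  We prove that playing the $K$ highest arms is optimal
simultaneously for all nondecreasing rewards and all nonincreasing
discount sequences.  The arms may start from different states, may jump
up and down by arbitrary amounts, and need not have separated indices.
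As in Weber \cite{W82}, we verify a priority rule by comparing the
marginal values of serving different arms.  The new step is to express
the increments of these marginal values through an auxiliary bandit in
which one arm follows a deterministic path.  In that bandit the
comparison can be carried out by induction.

In Section \ref{sec:problem} we state the problem, and in Section
\ref{sec:marginal} we reduce it to the auxiliary bandit.  In Section
\ref{sec:solution} we establish the optimality equation and deduce the
two main results: Theorem \ref{T:main} for monotone rewards and Theorem
\ref{T:gittins} for monotone Gittins indices.  In Section
\ref{sec:examples} we apply them to Bayesian bandits, random walks,
sampled diffusions, and scheduling, and we show that both theorems fail
for kernels that are only stochastically monotone.  Section
\ref{sec:implementation} comments on implementation and on the models
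that remain open.  The proofs are collected in the Appendix.

\section{Problem statement}
\label{sec:problem}

Let $E$ be a nonempty closed subset of $\R$, let $P$ be a Markov kernel
on $E$, and fix integers $1\le K<N$.  Denote by $\A$ the collection of
all $K$-element subsets of $\{1,\ldots,N\}$.

An \emph{allocation strategy} $\delta$ with initial state $x\in E^N$
consists of a probability space with a filtration $(\F_t)_{t\ge0}$ and
adapted processes $X_t=(X^1_t,\ldots,X^N_t)\in E^N$ and $A_t\in\A$ such
that $X_0=x$ and, for every $t\ge0$,
\begin{enumerate}
\item given $\F_t$, the variables $X^i_{t+1}$, $i\in A_t$, are
  independent with laws $P(X^i_t,\cdot)$;
\item $X^i_{t+1}=X^i_t$ for every $i\notin A_t$.
\end{enumerate}
The filtration may be larger than the one generated by the states, so
randomized and history-dependent strategies are included.

A \emph{discount sequence} is a summable sequence
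$\alpha_0\ge\alpha_1\ge\cdots\ge0$.  The main examples are
$\alpha_t=\II{t<n}$ and $\alpha_t=\beta^t$ with $\beta\in(0,1)$.  We
attach to $\delta$ the measure
\begin{align*}
  \nu_\delta(B)\triangleq
  \E\left[\sum_{t=0}^\infty\alpha_t\sum_{i\in A_t}\II{X^i_t\in B}\right],
  \qquad B\subseteq E \text{ Borel},
\end{align*}
whose total mass $K\sum_t\alpha_t$ does not depend on $\delta$.  Given
a Borel reward function $r:E\to\R$, the expected discounted reward of
$\delta$ is
\begin{align}
  \label{eq:reward}
  R(\delta)\triangleq\int_E r\,d\nu_\delta ,
\end{align}
whenever the integral exists.  The problem is to maximize $R(\delta)$
over the strategies with a given initial state.

\begin{definition}
  \label{D:tp}
  The kernel $P$ is \emph{totally positive of order two} ($\TP$) if
  \begin{align}
    \label{eq:tp}
    P(x,J)\,P(y,I)\ \ge\ P(x,I)\,P(y,J)
  \end{align}
  whenever $x\ge y$ and $I,J$ are intervals of $E$ such that every
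  point of $I$ is smaller than every point of $J$.
\end{definition}

If $P$ has a density $p$ with respect to some $\sigma$-finite measure,
then \eqref{eq:tp} follows from $p(x,u)p(y,v)\ge p(x,v)p(y,u)$ for
$x\ge y$ and $u\ge v$; see Karlin \cite{K68} for the general theory.
Taking $I=E\setminus J$ in \eqref{eq:tp} shows that a $\TP$ kernel is
\emph{stochastically monotone}: $P(x,J)$ is nondecreasing in $x$ for
every upper interval $J$.  We call $P$ \emph{Feller} if
$x\mapsto P(x,\cdot)$ is weakly continuous.  This is automatic when $E$
is a set of integers.

\begin{definition}
  \label{D:leading}
  A set $A\in\A$ is \emph{leading} at $x\in\R^N$ if $x_i\ge x_j$ for
  all $i\in A$ and $j\notin A$.  An arm $i$ is a \emph{leader} at $x$ if
  it belongs to some leading set; equivalently, if at most $K-1$ arms
  are strictly higher than $i$.  A \emph{top-$K$ strategy} is a
  strategy for which $A_t$ is leading at $X_t$ for every $t\ge0$.
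\end{definition}

\section{Marginal analysis and reduction to a tagged-arm problem}
\label{sec:marginal}

In this section and in Section \ref{sec:w-properties} we take
$E=\{0,1,\ldots,L\}$.  Unless stated otherwise, $P$ is $\TP$ and $r$ is
nondecreasing.

For a function $f$ on $E^N$ and an arm $i$, define
\begin{align*}
  (\T_if)(x)\triangleq\int_E P(x_i,du)\,
  f(x_1,\ldots,x_{i-1},u,x_{i+1},\ldots,x_N),
  \qquad
  (\D_if)(x)\triangleq r(x_i)+(\T_if)(x).
\end{align*}
Operators belonging to different arms commute within each of the two
families.  We write $\T_B$ and $\D_B$ for their compositions over a set
$B$ of arms, so that
\begin{align}
  \label{eq:affine}
  (\D_Bf)(x)=\sum_{i\in B}r(x_i)+(\T_Bf)(x)
  \quad\text{and}\quad
  \D_Bf-\D_Bg=\T_B(f-g).
\end{align}
The expected reward of a top-$K$ strategy over $n$ periods is given by
\begin{align}
  \label{eq:V}
  V_0\triangleq0,\qquad
  V_{n+1}(x)\triangleq(\D_AV_n)(x)\quad\text{for $A$ leading at $x$}.
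\end{align}
Two leading sets at $x$ differ by a permutation of arms with equal
states.  It follows by induction that $V_n$ is well defined and
symmetric in its arguments.

The number $(\D_iV_n)(x)$ is the reward obtained by giving arm $i$ one
extra play and then using a top-$K$ strategy for $n$ periods.  We will
show that an extra play is worth at least as much on a leader as on any
lower arm.  The two values agree when the two arms have the same state,
so we study how their difference changes as the lower arm, say arm $N$,
is moved down one step at a time.

Let $H\triangleq\{\frac12,\frac32,\ldots,L-\frac12\}$.  For
$x\in E^{N-1}$ and $y,z\in H$, put
\begin{gather*}
  (\partial f)(x,y)\triangleq f(x,y+\tfrac12)-f(x,y-\tfrac12),\qquad
  \rho(y)\triangleq r(y+\tfrac12)-r(y-\tfrac12),\\
  Q(y,z)\triangleq\sum_{u>z}\left[P(y+\tfrac12,u)-P(y-\tfrac12,u)\right].
\end{gather*}
Then $\rho\ge0$, and $Q\ge0$ by stochastic monotonicity.  The matrix
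$Q$ describes the action of $P$ on increments and is familiar from the
theory of monotone chains; see Keilson and Kester \cite{KK77}.

A \emph{script} is a finite, possibly empty, sequence
$\eta=(\eta_1,\ldots,\eta_k)$ of points of $H$.  Let $\sigma\eta$ be the
script obtained by deleting the first term, with
$\sigma\varnothing\triangleq\varnothing$.  A nonempty script has the
weight
\begin{align*}
  q(\eta)\triangleq
  Q(\eta_1,\eta_2)\cdots Q(\eta_{k-1},\eta_k)\,\rho(\eta_k)\ \ge\ 0 .
\end{align*}

We now introduce the \emph{tagged bandit}.  Its configurations are the
pairs $\xi=(x;\eta)$, where $x\in E^{N-1}$ and $\eta$ is a script.  The
arms $i<N$ are \emph{ordinary}: arm $i$ has the level
$\ell_i(\xi)\triangleq x_i$, and $\T_i$ acts on $x_i$ as before.  Arm
$N$ is \emph{tagged}.  Its level $\ell_N(\xi)$ is $\eta_1$, or $-1$ if
$\eta=\varnothing$, and a play deletes one term of its script.  Thus,
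on functions of configurations,
\begin{align*}
  (\T_Nf)(x;\eta)\triangleq f(x;\sigma\eta).
\end{align*}
Leading sets and leaders at $\xi$ are those of the vector of levels.
Define
\begin{align}
  \label{eq:w}
  w_0(x;\eta)\triangleq\II{\eta=\varnothing},\qquad
  w_{n+1}(\xi)\triangleq(\T_Aw_n)(\xi)\quad\text{for $A$ leading at $\xi$}.
\end{align}
The tagged arm never ties with an ordinary arm.  Hence $w_n$ is well
defined and symmetric in the ordinary arms.  It is the \emph{completion
  probability}: the probability that the script is used up within $n$
periods if the $K$ arms with the highest levels are always played.  In
particular, $w_n(x;\varnothing)=1$, and $w_n(x;\eta)=0$ if $\eta$ has
more than $n$ terms.

\begin{proposition}
  \label{P:expansion}
  For all $n\ge0$, $i<N$, $x\in E^{N-1}$, and $y\in H$,
  \begin{align*}
    \partial(\D_NV_n-\D_iV_n)(x,y)
    =\sum_{\eta:\,\eta_1=y}q(\eta)\,(\T_Nw_n-\T_iw_n)(x;\eta),
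  \end{align*}
  where only finitely many terms are nonzero.
\end{proposition}

It is thus enough to show that an extra play of the tagged arm helps to
complete the script at least as much as an extra play of an ordinary
leader.  The next lemma moves an extra play one period into the future.
The play stays with the same arm unless that arm falls below the
highest waiting arm, in which case the latter inherits it.

\begin{lemma}
  \label{L:handover}
  Let $P$ and $r$ be arbitrary.  Let $A$ be leading at $\xi$, let $b$
  be an arm with the highest level outside $A$, and let $m\in A$.  For
  every configuration $\xi'$ that agrees with $\xi$ outside $A$, put
  \begin{align*}
    \mu_m(\xi')\triangleq
    \begin{cases}
      m, & \ell_m(\xi')\ge\ell_b(\xi),\\
      b, & \ell_m(\xi')<\ell_b(\xi),
    \end{cases}
    \qquad
    g_m(\xi')\triangleq(\T_{\mu_m(\xi')}w_n)(\xi').
  \end{align*}
  Then $\mu_m(\xi')$ is a leader at $\xi'$, and
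  $(\T_mw_{n+1})(\xi)=(\T_Ag_m)(\xi)$.  The same statements hold in the
  original bandit, with states as levels and with $\D$ and $V$ in place
  of $\T$ and $w$.
\end{lemma}

\section{Solution via total positivity}
\label{sec:solution}

\subsection{Some properties of the completion probabilities}
\label{sec:w-properties}

We begin with nonincreasing scripts.  The two parts of the following
lemma are proved together by induction.  Part (a) says that, among the
ordinary leaders, an extra play of a lower one is more useful to the
tagged arm.  Its proof is the only place where we need total positivity
rather than stochastic monotonicity.

\begin{lemma}
  \label{L:decreasing}
  Let $\xi=(x;\eta)$ with $\eta$ nonincreasing, and let $i$ be an
  ordinary leader at $\xi$.  Then, for every $n\ge0$,
  \begin{itemize}
  \item[(a)] $(\T_iw_n)(\xi)\le(\T_jw_n)(\xi)$ for every ordinary
    leader $j$ at $\xi$ with $x_j\le x_i$;
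  \item[(b)] $(\T_iw_n)(\xi)\le(\T_Nw_n)(\xi)$.
  \end{itemize}
\end{lemma}

To pass to a general script $\eta$, we use its running minimum
$\bar\eta$, defined by
$\bar\eta_l\triangleq\min\{\eta_1,\ldots,\eta_l\}$.

\begin{lemma}
  \label{L:scripts}
  For all $n\ge0$, $x\in E^{N-1}$, and scripts $\eta$,
  \begin{itemize}
  \item[(a)] $w_n(x;\zeta)\le w_n(x;\eta)$ for every nonincreasing
    script $\zeta$ of the same length as $\eta$ with $\zeta_l\le\eta_l$
    for all $l$;
  \item[(b)] $w_n(x;\eta)=w_n(x;\bar\eta)$.
  \end{itemize}
\end{lemma}

Let $i$ be an ordinary leader at $(x;\eta)$.  It is also a leader at
$(x;\bar\eta)$, because the levels are the same.  Applying Lemmas
\ref{L:scripts}(b), \ref{L:decreasing}(b), and \ref{L:scripts}(a) in
turn, we obtain
\begin{align}
  \label{eq:all-scripts}
  (\T_iw_n)(x;\eta)=(\T_iw_n)(x;\bar\eta)\le w_n(x;\sigma\bar\eta)
  \le w_n(x;\sigma\eta)=(\T_Nw_n)(x;\eta).
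\end{align}
Together with Proposition \ref{P:expansion}, this gives the desired
comparison of marginal values.

\begin{corollary}
  \label{C:marginal}
  If $i$ is a leader at $x\in E^N$ and $x_j\le x_i$, then
  $(\D_iV_n)(x)\ge(\D_jV_n)(x)$ for every $n\ge0$.
\end{corollary}

\subsection{The optimality equation}

We return to a general closed set $E\subseteq\R$.  For bounded Borel
$r$, the operators $\T_i,\D_i$ and the recursion \eqref{eq:V} make
sense without change.

\begin{proposition}[Optimality equation]
  \label{P:bellman}
  Suppose that $P$ is $\TP$ and Feller, and that $r$ is bounded,
  continuous, and nondecreasing.  Then the functions in \eqref{eq:V}
  satisfy
  \begin{align*}
    V_{n+1}(x)=\max_{A\in\A}\,(\D_AV_n)(x),\qquad x\in E^N,\ n\ge0 .
  \end{align*}
\end{proposition}

\subsection{An optimal allocation strategy}

\begin{theorem}
  \label{T:main}
  Suppose that $P$ is $\TP$ and Feller.  Let $\delta^*$ be a top-$K$
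  strategy, and let $\delta$ be any strategy with the same initial
  state.  Then, for every discount sequence,
  \begin{align}
    \label{eq:dominance}
    \nu_{\delta^*}\bigl(E\cap(c,\infty)\bigr)\ \ge\
    \nu_{\delta}\bigl(E\cap(c,\infty)\bigr),\qquad c\in\R .
  \end{align}
  Consequently, $R(\delta^*)\ge R(\delta)$ for every nondecreasing
  reward function for which both sides exist.
\end{theorem}

Under geometric discounting we can drop the monotonicity of the reward
and allow plays to remain unused.  Let $E=\{0,\ldots,L\}$ and
$\alpha_t=\beta^t$.  The \emph{Gittins index} of a state $x$ is
\begin{align*}
  \gamma(x)\triangleq\sup_{\tau\ge1}
  \frac{\E_x\sum_{t<\tau}\beta^t\,r(Z_t)}{\E_x\sum_{t<\tau}\beta^t},
\end{align*}
where $Z$ is a Markov chain with kernel $P$ and $Z_0=x$, and $\tau$
ranges over its stopping times.  In the \emph{problem with outside
  option} $\lambda\in\R$, the set $A_t$ may have fewer than $K$
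elements, and each unused play pays $\lambda$.

\begin{theorem}
  \label{T:gittins}
  Let $E=\{0,\ldots,L\}$, $\beta\in(0,1)$, and $r:E\to\R$.  Suppose
  that $\gamma(0)\le\cdots\le\gamma(L)$ and that $P$ is $\TP$.
  \begin{itemize}
  \item[(a)] Every top-$K$ strategy is optimal for the discount
    sequence $(\beta^t)_{t\ge0}$.
  \item[(b)] In the problem with outside option $\lambda$, it is
    optimal to choose a leading set in every period and to play those
    of its members whose Gittins index exceeds $\lambda$.
  \end{itemize}
\end{theorem}

In other words, if the transition matrix is $\TP$ when the states are
listed in the order of their Gittins indices, then the index theorem
holds for every number of plays.  Ties between indices are broken
according to the list.

\section{Special cases and examples}
\label{sec:examples}

We use repeatedly that a function $g(u-x)$ is $\TP$ in $(x,u)$ when $g$
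is log-concave \cite{K68}.  The property is unaffected by positive
factors that depend only on $x$ or only on $u$.

\subsection{Independent arms of two types}
\label{sec:two-types}

Let $f_0$ and $f_1$ be equivalent probability densities on $\R$ with
finite means $m_0<m_1$.  The arms have independent unobservable types,
and arm $i$ is of type $1$ with probability $\pi_i\in(0,1)$ and of type
$0$ otherwise.  Each play of an arm of type $k$ yields an independent
observation with density $f_k$, which is also the payoff.  For $K=1$
and geometric discounting, Banks and Sundaram \cite{BS92} showed that
it is optimal to play the arm that is most likely to be of type $1$.

Assume that
\begin{align}
  \label{eq:logconcave}
  \log\frac{f_1(Y)}{f_0(Y)}\ \text{ has a log-concave density $g$ when
    $Y$ has density $f_0$}.
\end{align}
This holds if $f_k(y)$ is proportional to $e^{\vartheta_ky}h(y)$ with
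$h$ log-concave, since the log-likelihood ratio is then affine in $Y$.
Examples are normal laws with a common variance, exponential laws, and
gamma laws with a common shape parameter of at least one.

Take as the state of an arm the logarithm of its posterior odds of
being of type $1$.  By Bayes' rule, the transition density and the
expected payoff are
\begin{align*}
  p(x,u)=g(u-x)\,\frac{1+e^u}{1+e^x}
  \quad\text{and}\quad
  r(x)=m_0+(m_1-m_0)\frac{e^x}{1+e^x}.
\end{align*}
The kernel is $\TP$, it is Feller by dominated convergence, and $r$ is
increasing.  Theorem \ref{T:main} gives the following.

\begin{corollary}
  Under \eqref{eq:logconcave}, playing the $K$ arms with the largest
  posterior probabilities of type $1$ is Bayes optimal for all $N$,
  $K$, prior probabilities, and discount sequences.
\end{corollary}

\subsection{The problem of Feldman and Rodman}

Suppose instead that exactly one arm $J$ has density $f_1$, and that
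$\P\{J=i\}=\pi_i>0$.  For $K=1$, the myopic rule was shown to be
optimal by Feldman \cite{F62} for two arms and by Rodman \cite{R78} for
any number of arms.

The arms are now dependent, but a change of measure removes the
dependence.  Let $\P_0$ be the law under which all arms have density
$f_0$.  Let $X^i_t$ be $\log\pi_i$ plus the log-likelihood ratio of the
observations taken from arm $i$ before period $t$.  Then
$\P(F\cap\{J=i\})=\E_0[e^{X^i_t}\bm{1}_F]$ for $F\in\F_t$, so the
expected discounted payoff equals
\begin{align*}
  m_0K\sum_{t\ge0}\alpha_t+(m_1-m_0)\,
  \E_0\left[\sum_{t\ge0}\alpha_t\sum_{i\in A_t}e^{X^i_t}\right].
\end{align*}
Under $\P_0$ and \eqref{eq:logconcave}, this is a problem of the form
\eqref{eq:reward} with $p(x,u)=g(u-x)$ and $r(x)=e^x$.  The posterior
probability of $\{J=i\}$ is proportional to $e^{X^i_t}$.

\begin{corollary}
  Under \eqref{eq:logconcave}, playing the $K$ arms that are most
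  likely to be the good one is Bayes optimal for all $N$, $K$, prior
  probabilities, and discount sequences.
\end{corollary}

\subsection{Random walks, autoregressions, and diffusions}

Theorem \ref{T:main} applies to each of the following arms, with any
nondecreasing reward.
\begin{enumerate}
\item A play moves the state from $x$ to $\phi(x)+W$, where $\phi$ is
  continuous and nondecreasing and $W$ has a log-concave density.  This
  includes Gaussian random walks with any drift and Gaussian
  autoregressions with a nonnegative coefficient.
\item The state is a birth-and-death chain with
  \begin{align*}
    P(x,x)P(x+1,x+1)\ge P(x,x+1)P(x+1,x)\quad\text{for all } x .
  \end{align*}
  These are the only $2\times2$ minors of a tridiagonal stochastic
  matrix that could be negative.  The condition holds if
  $P(x,x)\ge\frac12$ for all $x$.
\item A play advances a conservative Feller diffusion on a closed
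  interval of $\R$ by a fixed amount of time.  By the formula of Karlin
  and McGregor \cite{KM59}, the difference between the two sides of
  \eqref{eq:tp} is the probability that two independent copies, started
  at $x$ and $y$, end in $J$ and $I$ without having met.  It is
  therefore nonnegative.
\end{enumerate}

\subsection{Preemptive scheduling on parallel machines}

Let the arms be jobs with states in $\{0,\ldots,L\}$, where $0$ is
absorbing, can be reached from every state, and means that the job is
finished.  Adding $K$ finished jobs allows machines to be left idle.
If $P$ is $\TP$, then the expected remaining processing time is
nondecreasing in the state, so a top-$K$ strategy serves the longest
jobs first.  Theorem \ref{T:main} with $r(x)=\II{x>0}$ shows that it
maximizes the expected amount of work done by every date.  More
generally, for a holding cost $h$ we have
\begin{align*}
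  \E\sum_{i=1}^Nh(X^i_n)=\sum_{i=1}^Nh(x_i)
  -\E\sum_{t<n}\sum_{i\in A_t}(h-Ph)(X^i_t).
\end{align*}
Hence the same strategy minimizes the expected holding cost at every
date whenever $h-Ph$ is nondecreasing.  Here a job may make random
progress and suffer random setbacks.  The chains that describe the jobs
of \cite{W82,CCPW92,CR94} are generally not $\TP$, so those results and
ours do not contain each other.

\subsection{Stochastic monotonicity is not enough}
\label{sec:counterexample}

For $0\le\varepsilon\le\frac14$, let $P_\varepsilon$ be the following
kernel on $\{0,\ldots,8\}$.  Blank entries and omitted columns are
zero.
\begin{align*}
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c|cccccc}
    x\,\backslash\,u & 0 & 1 & 2 & 4 & 5 & 6\\ \hline
    0,\,1 & 1 & & & & & \\
    2 & 2\varepsilon & 1-2\varepsilon & & & & \\
    3 & 2\varepsilon & \frac12-2\varepsilon & \frac12 & & & \\
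    4 & 2\varepsilon & \frac12-2\varepsilon & & \frac12 & & \\
    5 & 2\varepsilon & & & 1-2\varepsilon & & \\
    6 & \varepsilon & \varepsilon & & 1-2\varepsilon & & \\
    7 & \varepsilon^2 & & & & \frac12-\varepsilon^2 & \frac12\\
    8 & & \varepsilon^2 & & & \frac12-\varepsilon^2 & \frac12
  \end{array}
\end{align*}
Each row is obtained from the preceding one by moving mass to higher
states, so $P_\varepsilon$ is stochastically monotone.

\begin{proposition}
  \label{P:counterexample}
  Let $N=4$ and $K=2$, and let the initial state be $(8,8,7,3)$.  For
  every sufficiently small $\varepsilon>0$ there are $\beta\in(0,1)$
  and a strictly increasing reward function, with a strictly increasing
  Gittins index, for which no top-$2$ strategy is optimal under the
  kernel $P_\varepsilon$ and the discount sequence $(\beta^t)_{t\ge0}$.
\end{proposition}

\section{On the implementation and the scope of the solution}
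\label{sec:implementation}

The strategy of Theorem \ref{T:main} uses only the order of the current
states.  No index or value function has to be computed, and neither the
reward function nor the discount sequence has to be known.  If the arms
are stored in a priority queue, each period takes $O(K\log N)$
comparisons.

Total positivity is a sufficient condition, and we do not claim to
characterize all kernels for which the conclusion holds.  In
particular, our results do not cover two-type arms with Bernoulli
observations, whose posterior kernel is not $\TP$.  Nor do they cover
arms with conjugate beta or normal priors, whose states are
two-dimensional.  Proposition \ref{P:counterexample} shows that a
treatment of the Bernoulli case would have to use more than stochastic
monotonicity.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{P:expansion}}

Every function $f$ on $E^N$ satisfies
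$f(x,u)=f(x,0)+\sum_{z\in H,\,z<u}(\partial f)(x,z)$.  Therefore
\begin{align}
  \label{eq:parts}
  \begin{aligned}
    (\partial\D_Nf)(x,y)&=\rho(y)+\sum_{z\in H}Q(y,z)(\partial f)(x,z),\\
    \partial\D_if&=\T_i\,\partial f\qquad\text{for } i<N .
  \end{aligned}
\end{align}
We claim that
\begin{align}
  \label{eq:dV}
  (\partial V_n)(x,y)=\sum_{\eta:\,\eta_1=y}q(\eta)\,w_n(x;\eta).
\end{align}
For $n=0$ both sides vanish.  Suppose that \eqref{eq:dV} holds for some
$n$.  The script $(y)$ has weight $\rho(y)$, and
$w_n(x;\varnothing)=1$.  A longer script with first term $y$ has weight
$Q(y,\eta_2)\,q(\sigma\eta)$.  Hence the first line of
\eqref{eq:parts} gives
\begin{align*}
  (\partial\D_NV_n)(x,y)=\sum_{\eta:\,\eta_1=y}q(\eta)\,w_n(x;\sigma\eta)
  =\sum_{\eta:\,\eta_1=y}q(\eta)\,(\T_Nw_n)(x;\eta).
\end{align*}
Applying the second line of \eqref{eq:parts} to this identity or to
\eqref{eq:dV}, we find that
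\begin{align}
  \label{eq:dDV}
  (\partial\D_BV_n)(x,y)=\sum_{\eta:\,\eta_1=y}q(\eta)\,(\T_Bw_n)(x;\eta)
  \quad\text{for every set $B$ of arms}.
\end{align}
Let $A$ be leading at $(x,y)\in\R^N$.  The coordinates of $x$ are
integers, so $A$ is leading at both $(x,y+\frac12)$ and
$(x,y-\frac12)$.  Thus
$(\partial V_{n+1})(x,y)=(\partial\D_AV_n)(x,y)$.  Moreover, $A$ is
leading at $(x;\eta)$ whenever $\eta_1=y$.  So \eqref{eq:dDV} with
$B=A$ is \eqref{eq:dV} for $n+1$.

Hence \eqref{eq:dV} and \eqref{eq:dDV} hold for all $n$.  Subtracting
the cases $B=\{N\}$ and $B=\{i\}$ of \eqref{eq:dDV} proves the
proposition.  Scripts with more than $n+1$ terms contribute nothing.
\qed

\subsection{Proof of Lemma \ref{L:handover}}

In both cases of the definition of $\mu_m(\xi')$, the arm $\mu_m(\xi')$
has the highest level at $\xi'$ among the arms outside
$A\setminus\{m\}$.  That set has $K-1$ elements, so $\mu_m(\xi')$ is a
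leader at $\xi'$.

Now let $\xi''$ differ from $\xi$ only in arm $m$.  If
$\ell_m(\xi'')\ge\ell_b(\xi)$, then $A$ is leading at $\xi''$.
Otherwise $(A\setminus\{m\})\cup\{b\}$ is leading at $\xi''$.  In
either case,
\begin{align*}
  w_{n+1}(\xi'')=\bigl(\T_{A\setminus\{m\}}\T_{\mu_m(\xi'')}w_n\bigr)(\xi'')
  =(\T_{A\setminus\{m\}}g_m)(\xi''),
\end{align*}
where the second equality holds because $\mu_m$ does not depend on the
arms in $A\setminus\{m\}$.  Applying $\T_m$ to both sides gives the
identity.  The argument for $\D$ and $V$ is the same.  \qed

\subsection{Proof of Lemma \ref{L:decreasing}}

For $n=0$ we have $\T_iw_0=w_0\le\T_Nw_0$ for every ordinary arm $i$,
so both parts hold.  Suppose that they hold for some $n$ at all
configurations with nonincreasing scripts, and call these hypotheses
$(\mathrm a_n)$ and $(\mathrm b_n)$.  All scripts that occur below are
nonincreasing, since they equal $\eta$ or $\sigma\eta$.

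\emph{Part (a) for $n+1$.}  If $x_i=x_j$, then equality holds by
symmetry.  Let $x_i>x_j$, and choose a leading set $A$ that contains
$j$.  It also contains $i$.  In the notation of Lemma \ref{L:handover},
\begin{align*}
  (\T_jw_{n+1}-\T_iw_{n+1})(\xi)=(\T_Ah)(\xi),
  \qquad h\triangleq g_j-g_i .
\end{align*}
Since $w_n$ is symmetric in the ordinary arms and $b\notin\{i,j\}$,
interchanging the states of $i$ and $j$ interchanges the values of
$g_i$ and $g_j$.  It therefore reverses the sign of $h$.

Let $\xi'$ agree with $\xi$ outside $A$, and suppose that the states
$u$ and $v$ of arms $i$ and $j$ at $\xi'$ satisfy $u>v$.  We check that
$h(\xi')\ge0$.  Recall that $\mu_i(\xi')$ and $\mu_j(\xi')$ are leaders
at $\xi'$.
\begin{itemize}
\item If $v\ge\ell_b(\xi)$, then
  $h(\xi')=(\T_jw_n-\T_iw_n)(\xi')\ge0$ by $(\mathrm a_n)$.
\item If $u\ge\ell_b(\xi)>v$, then $h(\xi')=(\T_bw_n-\T_iw_n)(\xi')$.
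  This is nonnegative by $(\mathrm a_n)$ if $b$ is ordinary, and by
  $(\mathrm b_n)$ if $b=N$.
\item If $u<\ell_b(\xi)$, then $\mu_i(\xi')=\mu_j(\xi')=b$, and
  $h(\xi')=0$.
\end{itemize}
Fix the new positions of the arms in $A\setminus\{i,j\}$, and regard
$h$ as a function of $(u,v)$.  By antisymmetry and \eqref{eq:tp},
\begin{multline*}
  \sum_{u,v}P(x_i,u)P(x_j,v)\,h(u,v)\\
  =\sum_{u>v}\bigl[P(x_i,u)P(x_j,v)-P(x_i,v)P(x_j,u)\bigr]\,h(u,v)\ \ge\ 0 .
\end{multline*}
(This step is the bivariate characterization of the likelihood ratio
order; see Shanthikumar and Yao \cite{SY91}.)  Averaging over the arms
in $A\setminus\{i,j\}$ gives $(\T_Ah)(\xi)\ge0$.

\emph{Part (b) for $n+1$.}  Choose a leading set $A$ that contains $i$.
Then $(\T_iw_{n+1})(\xi)=(\T_Ag_i)(\xi)$.

Suppose first that $N\notin A$.  Since $\eta$ is nonincreasing,
deleting its first term does not raise the level of the tagged arm.  So
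$A$ is also leading at $(x;\sigma\eta)$, and
\begin{align*}
  (\T_Nw_{n+1})(\xi)=(\T_Aw_n)(x;\sigma\eta)=(\T_A\T_Nw_n)(\xi).
\end{align*}
The arm $\mu_i(\xi')$ is either $N$ or an ordinary leader at $\xi'$.
Hence $g_i(\xi')\le(\T_Nw_n)(\xi')$ by $(\mathrm b_n)$, which gives the
claim.

Suppose next that $N\in A$.  Then $b$ is ordinary and
$(\T_Nw_{n+1})(\xi)=(\T_Ag_N)(\xi)$, so it is enough to show that
$g_i(\xi')\le g_N(\xi')$.  If $\mu_N(\xi')=N$, this follows from
$(\mathrm b_n)$.  If $\mu_N(\xi')=\mu_i(\xi')=b$, the two sides are
equal.  In the remaining case $\mu_N(\xi')=b$ and $\mu_i(\xi')=i$.
Then $i$ and $b$ are ordinary leaders at $\xi'$ with
$\ell_b(\xi')\le\ell_i(\xi')$, and $(\mathrm a_n)$ applies.  \qed

\subsection{Proof of Lemma \ref{L:scripts}}

There are $N-1\ge K$ ordinary arms.  Given $x\in E^{N-1}$, list them in
nonincreasing order of their states.  Let $B$ consist of the first
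$K-1$ arms, let $a$ be the $K$th, and put $\theta(x)\triangleq x_a$.
For a nonempty script $\eta$, the recursion \eqref{eq:w} reads
\begin{align}
  \label{eq:w-two-lines}
  w_{n+1}(x;\eta)=
  \begin{cases}
    (\T_Bw_n)(x;\sigma\eta), & \eta_1>\theta(x),\\
    (\T_B\T_aw_n)(x;\eta), & \eta_1<\theta(x).
  \end{cases}
\end{align}
Both parts of the lemma are trivial for empty scripts and for $n=0$.
We argue by induction on $n$.

\emph{Part (a).}  If $\zeta_1$ and $\eta_1$ lie on the same side of
$\theta(x)$, then the inequality for $n+1$ follows from
\eqref{eq:w-two-lines} and the induction hypothesis.  Otherwise
$\zeta_1<\theta(x)<\eta_1$.  Let $x'$ agree with $x$ outside $B$.  At
$(x';\zeta)$ only arms in $B$ can be strictly higher than $a$, so $a$
is a leader there.  Lemma \ref{L:decreasing}(b) and the induction
hypothesis give
\begin{align*}
  (\T_aw_n)(x';\zeta)\le w_n(x';\sigma\zeta)\le w_n(x';\sigma\eta).
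\end{align*}
Applying $\T_B$, we obtain $w_{n+1}(x;\zeta)\le w_{n+1}(x;\eta)$.

\emph{Part (b).}  For $c\in H$, let $\bar\eta\wedge c$ be the script
with terms $\min\{\bar\eta_l,c\}$.  We prove the stronger statement
\begin{align}
  \label{eq:cap}
  w_n(x;\eta)=w_n(x;\bar\eta\wedge c)
  \quad\text{whenever $c\ge\eta_1$ or $c>\theta(x)$}.
\end{align}
The choice $c=\eta_1$ gives (b).  The statement is clear for $n=0$, and
the equality is trivial for an empty script.  Assume \eqref{eq:cap} for
$n$, and let $x,\eta,c$ satisfy its hypothesis.

If $\eta_1<\theta(x)$, then $c\ge\eta_1$ under either alternative.
Both scripts then start with $\eta_1$, and the second line of
\eqref{eq:w-two-lines} applies to both.  Since $c\ge\eta_1$, the
induction hypothesis gives $w_n(x';\eta)=w_n(x';\bar\eta\wedge c)$ for
every $x'$, and the claim follows.

If $\eta_1>\theta(x)$, then $c'\triangleq\min\{c,\eta_1\}>\theta(x)$
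under either alternative, and the first line of \eqref{eq:w-two-lines}
applies to both scripts.  Let $x'$ agree with $x$ outside $B$.  At most
$K-1$ coordinates of $x'$ exceed $\theta(x)$, so
$\theta(x')\le\theta(x)<c'$.  The induction hypothesis gives
\begin{align*}
  w_n(x';\sigma\eta)=w_n\bigl(x';\overline{\sigma\eta}\wedge c'\bigr)
  =w_n\bigl(x';\sigma(\bar\eta\wedge c)\bigr).
\end{align*}
Applying $\T_B$ completes the induction.  \qed

\subsection{Proof of Corollary \ref{C:marginal}}

We may assume that $j\ne i$ and, by symmetry, that $j=N$.  Put
$\hat x\triangleq(x_1,\ldots,x_{N-1})$ and
\begin{align*}
  G(u)\triangleq(\D_NV_n-\D_iV_n)(\hat x,u),\qquad u\in E.
\end{align*}
By the symmetry of $V_n$ we have $G(x_i)=0$.  If $y\in H$ and $y<x_i$,
then $i$ is a leader at $(\hat x;\eta)$ for every script with
$\eta_1=y$.  Proposition \ref{P:expansion} and \eqref{eq:all-scripts}
then give $G(y+\frac12)\ge G(y-\frac12)$.  Since $x_N\le x_i$, it
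follows that $G(x_N)\le G(x_i)=0$.  \qed

\subsection{Proof of Proposition \ref{P:bellman}}

Suppose first that $E$ is finite.  After relabeling the states we may
take $E=\{0,\ldots,L\}$.  Let $A\in\A$ be a set that is not leading at
$x$.  Choose a highest arm $i$ outside $A$ and a lowest arm $j$ in $A$,
so that $x_i>x_j$, and put $B\triangleq A\setminus\{j\}$.  If $x'$
agrees with $x$ outside $B$, then only arms in $B$ can be strictly
higher than $i$ at $x'$.  Thus $i$ is a leader at $x'$.  By
\eqref{eq:affine} and Corollary \ref{C:marginal},
\begin{align*}
  (\D_{B\cup\{i\}}V_n)(x)-(\D_AV_n)(x)
  =\bigl(\T_B(\D_iV_n-\D_jV_n)\bigr)(x)\ge0 .
\end{align*}
Replacing $j$ by $i$ strictly increases $\sum_{k\in A}x_k$.  After
finitely many such replacements we reach a leading set without having
decreased $(\D_AV_n)(x)$.  This proves the proposition for finite $E$.

For general $E$, choose finite sets $E_1\subseteq E_2\subseteq\cdots$
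whose union is dense in $E$.  Let $\kappa_m(u)$ be the point of $E_m$
nearest to $u$, the smaller one in case of a tie.  The map $\kappa_m$
is nondecreasing, and $\kappa_m(u_m)\to u$ whenever $u_m\to u$ in $E$.
The sets $\kappa_m^{-1}(v)$, $v\in E_m$, are ordered intervals of $E$.
Hence the kernel
\begin{align*}
  P^m(u,v)\triangleq P\bigl(u,\kappa_m^{-1}(v)\bigr),\qquad u,v\in E_m,
\end{align*}
is $\TP$.  Let $\D^m_A$ and $V^m_n$ correspond to $P^m$ and the
restriction of $r$ to $E_m$.  We show by induction that
\begin{align}
  \label{eq:convergence}
  V^m_n(x^m)\to V_n(x)\quad\text{whenever $x^m\in E_m^N$ and $x^m\to x$}.
\end{align}

This is clear for $n=0$.  Assume it for $n$, let $x^m\to x$, and fix
$A\in\A$.  Let $Y^m$ and $Y$ be the states reached from $x^m$ and $x$
by playing $A$ once under the kernel $P$.  By the Feller property
$Y^m\to Y$ in law, and by Skorokhod's representation theorem we may
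assume that $Y^m\to Y$ almost surely.  Then $\kappa_m(Y^m)\to Y$, where
$\kappa_m$ is applied to each coordinate.  The functions $V^m_n$ are
bounded by $nK\sup|r|$, so bounded convergence gives
\begin{align}
  \label{eq:D-convergence}
  (\D^m_AV^m_n)(x^m)=\sum_{i\in A}r(x^m_i)+\E\,V^m_n\bigl(\kappa_m(Y^m)\bigr)
  \ \longrightarrow\ (\D_AV_n)(x).
\end{align}
By the finite case, it follows that
$V^m_{n+1}(x^m)\to\max_{A\in\A}(\D_AV_n)(x)$.

Now take $x^m=\kappa_m(x)$ and a set $A^*$ that is leading at $x$.  It
is also leading at $x^m$, because $\kappa_m$ is nondecreasing.  By
\eqref{eq:D-convergence},
\begin{align*}
  V^m_{n+1}(x^m)=(\D^m_{A^*}V^m_n)(x^m)\to(\D_{A^*}V_n)(x)=V_{n+1}(x).
\end{align*}
Comparing the two limits proves the optimality equation for $n$, and
with it \eqref{eq:convergence} for $n+1$.  \qed

\subsection{Proof of Theorem \ref{T:main}}

Let $r$ be bounded, continuous, and nondecreasing, and fix $n\ge1$.  By
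Proposition \ref{P:bellman}, the process
\begin{align*}
  \sum_{s<t}\sum_{i\in A_s}r(X^i_s)+V_{n-t}(X_t),\qquad 0\le t\le n,
\end{align*}
is a supermartingale under every strategy.  By \eqref{eq:V}, it is a
martingale under $\delta^*$.  If $R_n(\delta)$ denotes the expected
reward in the first $n$ periods, then
$R_n(\delta)\le V_n(x)=R_n(\delta^*)$.  Summation by parts gives
\begin{align*}
  R(\delta)=\sum_{n\ge1}(\alpha_{n-1}-\alpha_n)\,R_n(\delta),
\end{align*}
where the coefficients are nonnegative and the series converges
absolutely.  Hence $R(\delta)\le R(\delta^*)$.

The indicator of $(c,\infty)$ is an increasing limit of bounded
continuous nondecreasing functions, which gives \eqref{eq:dominance}.
The measures $\nu_{\delta^*}$ and $\nu_\delta$ have the same finite
mass, so \eqref{eq:dominance} is first-order stochastic dominance.  It
implies $\int r\,d\nu_{\delta^*}\ge\int r\,d\nu_\delta$ for every
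nondecreasing $r$ for which the integrals exist.  \qed

\subsection{Proof of Theorem \ref{T:gittins}}
\label{sec:proof-gittins}

Part (a) follows from part (b) with $\lambda<\gamma(0)$, so we prove
(b).  Up to the constant $K\lambda/(1-\beta)$, the payoff of a strategy
is
\begin{align*}
  R_\lambda(\delta)\triangleq
  \E\sum_{t\ge0}\beta^t\sum_{i\in A_t}\bigl(r(X^i_t)-\lambda\bigr).
\end{align*}

\emph{Step 1: an upper bound.}  We use the prevailing charges of Weber
\cite{W92}.  For $c\in\R$, let
\begin{align*}
  \psi(x,c)\triangleq\sup_{\tau\ge1}\E_x\sum_{t<\tau}\beta^t\bigl(r(Z_t)-c\bigr)
  \quad\text{and}\quad \varphi\triangleq\max\{\psi,0\}.
\end{align*}
The dynamic programming equation of this discounted stopping problem is
\begin{align}
  \label{eq:psi}
  \psi(x,c)=r(x)-c+\beta\sum_{u}P(x,u)\,\varphi(u,c).
\end{align}
The denominator in the definition of $\gamma$ lies between $1$ and
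$1/(1-\beta)$.  Hence $\psi(x,c)$ is positive, zero, or negative
according as $\gamma(x)-c$ is.  In particular, $\varphi(x,c)=\psi(x,c)$
for $c\le\gamma(x)$, and $\varphi(x,c)=0$ for $c\ge\gamma(x)$.  Thus
$\varphi(u,c)=\varphi(u,\min\{c,\gamma(u)\})$.

Put $M^i_t\triangleq\min_{s\le t}X^i_s$ and
$\Phi^i_t\triangleq\varphi(X^i_t,\gamma(M^i_t))\ge0$.  Since $\gamma$
is nondecreasing, $\gamma(M^i_t)=\min_{s\le t}\gamma(X^i_s)$.  By
\eqref{eq:psi},
\begin{align*}
  \Phi^i_t-\beta\,\E[\Phi^i_{t+1}\mid\F_t]
  =\II{i\in A_t}\bigl(r(X^i_t)-\gamma(M^i_t)\bigr)
  +\II{i\notin A_t}(1-\beta)\Phi^i_t .
\end{align*}
Multiply by $\beta^t$, take expectations, and sum over $t$ and $i$.
Since $\Phi^i_0=0$, we get
\begin{align*}
  R_\lambda(\delta)
  =\E\sum_{t\ge0}\beta^t\sum_{i\in A_t}\bigl(\gamma(M^i_t)-\lambda\bigr)
  -(1-\beta)\,\E\sum_{t\ge0}\beta^t\sum_{i\notin A_t}\Phi^i_t .
\end{align*}
Write $(\gamma(u)-\lambda)^+=\sum_{k=0}^Ld_k\II{u\ge k}$ with
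$d_k\ge0$.  Then
\begin{align}
  \label{eq:charge-bound}
  R_\lambda(\delta)\le\sum_{k=0}^Ld_k\,C_k(\delta),\qquad
  C_k(\delta)\triangleq\E\sum_{t\ge0}\beta^t\sum_{i\in A_t}\II{M^i_t\ge k}.
\end{align}
Equality holds if $M^i_t=X^i_t$ for all $i\notin A_t$ and
$\gamma(M^i_t)>\lambda$ for all $i\in A_t$.

\emph{Step 2: equality for the proposed strategy.}  Let $\delta^*$ be
the strategy in (b).  Denote by $\Lambda_t$ the leading set that it
chooses, so that $A_t=\{i\in\Lambda_t:\gamma(X^i_t)>\lambda\}$.  Let
$\omega_t$ be the $(K+1)$st largest coordinate of $X_t$.  The $N-K$
arms outside $\Lambda_t$ are at or below $\omega_t$ and do not move, so
$\omega_{t+1}\le\omega_t$.

Every state visited by arm $i$ up to time $t$ is either $X^i_t$ or a
state from which the arm was played at some time $s<t$.  A state of the
second kind is at least $\omega_s\ge\omega_t$, and its index exceeds
$\lambda$.  This has three consequences.
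\begin{itemize}
\item If $i\notin A_t$, then $X^i_t\le\omega_t$ or
  $\gamma(X^i_t)\le\lambda$.  In either case $M^i_t=X^i_t$.
\item If $i\in A_t$, then $\gamma(M^i_t)>\lambda$.
\item If $i\in\Lambda_t$, then $M^i_t\ge\omega_t$.
\end{itemize}
By the first two, $\delta^*$ attains equality in
\eqref{eq:charge-bound}.

\emph{Step 3: $\delta^*$ maximizes $C_k$ whenever $d_k>0$.}  Such a $k$
satisfies $\gamma(k)>\lambda$.  If $k=0$, then $\delta^*$ always uses
all $K$ plays, and the claim is clear.  Let $k\ge1$, and define
\begin{align*}
  \tilde X^i_t\triangleq
  \begin{cases}
    X^i_t, & M^i_t\ge k,\\
    k-1, & M^i_t<k .
  \end{cases}
\end{align*}
Under any strategy, these are the states of a bandit on
$\{k-1,\ldots,L\}$.  Its kernel $\tilde P$ is obtained from $P$ by
merging the columns $0,\ldots,k-1$ and making the state $k-1$
absorbing.  This kernel is $\TP$.  Indeed, merging adjacent columns
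preserves \eqref{eq:tp} for rows $x\ge y\ge k$, and for $y=k-1$ the
right-hand side of \eqref{eq:tp} vanishes.  Add $K$ dummy arms in state
$k-1$, and assign the unused plays to them.  Every $\delta$ then
becomes an allocation strategy for $\tilde P$, and $C_k(\delta)$ is its
expected discounted reward for the nondecreasing reward function
$\II{u\ge k}$.

Under $\delta^*$, the arms in $\Lambda_t\setminus A_t$ have index at
most $\lambda<\gamma(k)$, so they are absorbed in the new bandit.
Playing $A_t$ is therefore equivalent there to playing $\Lambda_t$.
Moreover, $\Lambda_t$ is leading at $\tilde X_t$.  If $\omega_t<k$,
this holds because all arms outside $\Lambda_t$ are absorbed.  If
$\omega_t\ge k$, then the third consequence in Step 2 gives
$\tilde X^i_t=X^i_t\ge\omega_t$ for $i\in\Lambda_t$, while all other
arms are at or below $\omega_t$.  So $\delta^*$ acts as a top-$K$
strategy for $\tilde P$, and Theorem \ref{T:main} gives
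$C_k(\delta^*)\ge C_k(\delta)$.

Combining the three steps,
$R_\lambda(\delta)\le\sum_kd_kC_k(\delta)\le\sum_kd_kC_k(\delta^*)
=R_\lambda(\delta^*)$.  \qed

\subsection{Proof of Proposition \ref{P:counterexample}}

We first take $r(x)=\II{x\ge1}$.  For states with
$\min\{a,b\}\ge\max\{c,d\}$, put
\begin{align*}
  u_n(a,b\mid c,d)\triangleq(\D_1V_n-\D_2V_n)(a,b,c,d).
\end{align*}
This function is antisymmetric in $(a,b)$ and symmetric in $(c,d)$, and
$u_0=r(a)-r(b)$.  Let $c\ge d$, and let $a',b'$ be independent with
laws $P_\varepsilon(a,\cdot)$ and $P_\varepsilon(b,\cdot)$.  By Lemma
\ref{L:handover} and \eqref{eq:affine}, $u_{n+1}(a,b\mid c,d)$ is the
expectation of
\begin{align}
  \label{eq:u-recursion}
  \begin{cases}
    u_n(a',b'\mid c,d), & a'\ge c,\ b'\ge c,\\
    u_n(c,b'\mid a',d), & a'<c\le b',\\
    u_n(a',c\mid b',d), & b'<c\le a',\\
    0, & a'<c,\ b'<c .
  \end{cases}
\end{align}
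Iterating this recursion shows that $|u_n|$ is at most the probability
that some arm is in a nonzero state after $n$ periods of top-$2$ play.
From any state, an arm reaches $0$ within four plays with probability
at least $\frac12$, and a nonzero arm is played in every period in
which there is one.  So $u_n$ decays geometrically, uniformly in
$\varepsilon\in[0,\frac14]$.  Each $u_n$ is a polynomial in
$\varepsilon$.  Hence $S\triangleq\sum_{n\ge0}u_n$ is bounded and
continuous in $\varepsilon$.

Let $\delta^*$ be a top-$2$ strategy from $(8,8,7,3)$.  Let $\delta$
first play one arm in state $8$ together with the arm in state $7$, and
then follow a top-$2$ strategy.  By \eqref{eq:affine}, the advantage of
$\delta^*$ over $\delta$ in the first $n+1$ periods is
$\Delta_n\triangleq\sum_eP_\varepsilon(8,e)\,u_n(8,7\mid e,3)$.  Thus
\begin{align}
  \label{eq:Delta}
  \sum_{n\ge0}\Delta_n=\tfrac12S(8,7\mid6,3)
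  +(\tfrac12-\varepsilon^2)\,S(8,7\mid5,3)+\varepsilon^2S(8,7\mid3,1).
\end{align}

Let $(a,b,s)$ be $(8,7,\varepsilon^2)$ or $(6,5,\varepsilon)$.  In both
cases $r(a)=r(b)$, and $P_\varepsilon(a,\cdot)$ is obtained from
$P_\varepsilon(b,\cdot)$ by moving mass $s$ from state $0$ to state
$1$.  Sum \eqref{eq:u-recursion} over $n$, and subtract the
corresponding formula for $S(b,b\mid c,d)=0$.  Using antisymmetry, we
find that, for $b\ge c\ge\max\{d,2\}$,
\begin{align*}
  S(a,b\mid c,d)=s\sum_{z>c}P_\varepsilon(b,z)
  \bigl[S(z,c\mid0,d)-S(z,c\mid1,d)\bigr].
\end{align*}
In particular, $S(8,7\mid6,3)=0$, $S(8,7\mid3,1)=O(\varepsilon^2)$, and
\begin{align*}
  S(8,7\mid5,3)&=\tfrac12\varepsilon^2
  \bigl[S(6,5\mid3,0)-S(6,5\mid3,1)\bigr],\\
  S(6,5\mid3,d)&=\varepsilon(1-2\varepsilon)
  \bigl[S(4,3\mid0,d)-S(4,3\mid1,d)\bigr],\qquad d=0,1 .
\end{align*}
Substituting into \eqref{eq:Delta} gives
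$\sum_n\Delta_n=\frac14\varepsilon^3(\Gamma+o(1))$ as
$\varepsilon\downarrow0$, where
\begin{align*}
  \Gamma\triangleq S(4,3\mid0,0)-2S(4,3\mid1,0)+S(4,3\mid1,1)
  \quad\text{at }\varepsilon=0 .
\end{align*}

To evaluate $\Gamma$, let $\tau_4$ and $\tau_3$ be the numbers of plays
that independent arms need to reach $0$ from states $4$ and $3$ when
$\varepsilon=0$.  Then $\tau_3$ is uniform on $\{2,3\}$, and
$\P\{\tau_4=k\}=2^{-(k-1)}$ for $k\ge2$.  Put
$W\triangleq\tau_4-\tau_3$.  Suppose that $m$ of the two waiting arms
are in state $1$ and the rest are in state $0$.  Under the recursion
\eqref{eq:u-recursion}, the position that reaches $0$ first is refilled
by these arms, each of which lasts one period.  If the two positions
reach $0$ simultaneously, then all later terms vanish.  Hence the
corresponding value of $S$ is $\E[\sgn(W)(|W|-m)^+]$.  The second
difference $|W|-2(|W|-1)^++(|W|-2)^+$ equals $\II{|W|=1}$, so
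\begin{align*}
  \Gamma=\P\{W=1\}-\P\{W=-1\}
  =\left(\tfrac12\cdot\tfrac14+\tfrac12\cdot\tfrac18\right)
  -\tfrac12\cdot\tfrac12=-\tfrac1{16}.
\end{align*}
Therefore $\sum_n\Delta_n<0$ for all sufficiently small
$\varepsilon>0$.  Fix such an $\varepsilon$.  For $\alpha_t=\beta^t$,
\begin{align*}
  R(\delta^*)-R(\delta)=(1-\beta)\sum_{n\ge0}\beta^n\Delta_n ,
\end{align*}
which is negative when $\beta$ is close to $1$.

Fix such a $\beta$.  The two strategies do not depend on the reward
function, and $R$ is linear in it.  So the strict inequality persists
for $r(x)=\II{x\ge1}+\iota x$ with $\iota>0$ small.  This reward is
strictly increasing.  Finally, let $\psi$ and $\varphi$ be as in
Section \ref{sec:proof-gittins}.  Since $P_\varepsilon$ is
stochastically monotone, value iteration shows that $\varphi(\cdot,c)$
is nondecreasing.  By \eqref{eq:psi}, $\psi(\cdot,c)$ is then strictly
increasing.  Hence $\psi(x+1,\gamma(x))>\psi(x,\gamma(x))=0$, that is,
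$\gamma(x+1)>\gamma(x)$.  \qed

\end{document}
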